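\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{\mathrm{Lip}_\sigma}
\newcommand{\Ls}{\mathrm{L}_\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof that the farthest peaks of a stochastic heat
equation move at linear speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation $\partial_t u=\mathcal{L}u+\sigma(u)\dot W$ on the line,
with space-time white noise $\dot W$, the generator $\mathcal{L}$ of a symmetric
L\'evy process that has an exponential moment, and exponentially decaying initial
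data. Conus and Khoshnevisan proved that the farthest high peaks of the moments
of $u$ leave the origin at a positive and finite speed. We give a short proof of
their theorem in its full generality. The speed is finite by a single induction.
It is positive because the integral of $\E(u^2)$ over the $n$th dilate of a
suitable parallelogram grows geometrically in $n$, while the area grows only as
$n^2$. This argument needs no Laplace transform of the moments, no recurrence
theory, and no localization estimate.
\end{abstract}

\section{Introduction}

This note concerns the stochastic heat equation
\begin{equation}\label{heat}
  \partial_t u_t(x)=(\mathcal{L}u_t)(x)+\sigma(u_t(x))\,\dot W(t,x)
  \qquad(t>0,\ x\in\R).
\end{equation}
Its ingredients are: (i) a symmetric L\'evy process $\{X_t\}_{t\ge0}$ on $\R$,
with generator $\mathcal{L}$ and $\E\e^{i\xi X_t}=\e^{-t\Psi(\xi)}$;
(ii) a function $\sigma:\R\to\R$ with Lipschitz constant $\Lip<\infty$;
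(iii) a space-time white noise $\dot W$; and
(iv) a bounded measurable initial function $u_0:\R\to\R_+$.
The equation is well posed under Dalang's condition \cite{Dalang},
\begin{equation}\label{Dalang}
  \Upsilon(\beta):=\frac1{2\pi}\int_{-\infty}^\infty
  \frac{\d\xi}{\beta+2\Psi(\xi)}<\infty\qquad(\beta>0).
\end{equation}
As in \cite{CK}, the standing assumptions are \eqref{Dalang} and
\begin{equation}\label{cond:sigma}
  \sigma(0)=0,\qquad \Ls:=\inf_{x\ne0}|\sigma(x)/x|>0.
\end{equation}

Foondun and Khoshnevisan studied the exponential growth of the moments of $u$,
first when $\inf u_0>0$ \cite{FK1}, and then for the Laplacian when $u_0$ has
compact support \cite{FK2}. Conus and Khoshnevisan \cite{CK} asked how far from
the origin this growth can be seen. Put
\[
  \ell_\nu(\alpha):=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge\alpha t}
  \ln\E\left(|u_t(x)|^\nu\right).
\]
Their \emph{growth indices} are
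\[
  \underline\lambda(\nu):=\sup\{\alpha>0:\ell_\nu(\alpha)>0\},\qquad
  \overline\lambda(\nu):=\inf\{\alpha>0:\ell_\nu(\alpha)<0\},
\]
with $\sup\varnothing:=0$ and $\inf\varnothing:=\infty$. Since $\ell_\nu$ is
nonincreasing, $\underline\lambda(\nu)\le\overline\lambda(\nu)$.
We give a simpler proof of their main theorem.

\begin{theorem}[Conus and Khoshnevisan {\cite[Theorem 1.1]{CK}}]\label{th:main}
Assume that $\E\e^{c_0X_1}<\infty$ and $u_0(x)=O(\e^{-\rho|x|})$ as
$|x|\to\infty$, for some $c_0,\rho>0$. Assume also that $u_0>0$ on a set of
positive measure. Then
\[
  0<\underline\lambda(\nu)\le\overline\lambda(\nu)<\infty
  \qquad\text{for every real }\nu\ge2.
\]
\end{theorem}

\begin{remark}
In \cite{CK}, $u_0$ is also required to be lower semicontinuous. We shall not
need this.
\end{remark}

The harder half of the theorem is the lower bound. The proof in \cite{CK} shows,
by contradiction, that the Laplace transform of
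$t\mapsto\int_{|x|\ge\alpha t}\E(|u_t(x)|^2)\,\d x$ diverges. It uses the
Chung--Fuchs theorem, the Port--Stone recurrence criterion, and Plancherel's
theorem. A large integral over an unbounded set does not force a large
integrand, so the upper bound is then brought back to confine the mass to
$|x|\le\alpha' t$. See \cite[Chapter 8]{Kh} for an exposition of the Brownian
case, and \cite{ChongKevei,MN} for extensions to other equations.
Chen and Dalang \cite{CD} took another route, summing the convolution powers of
the squared heat kernel in closed form. That route is sharp, but it depends on
the Gaussian kernel. The results of \cite{ChenKim,HLN} on colored noise also
concern the Laplacian. We know of no earlier proof, apart from that of
\cite{CK}, which covers all the generators in Theorem \ref{th:main}.

Our simplification is to discard the squared heat kernel outside one compact
convex set $Q$ of space-time \emph{before} iterating. In $n$ steps the mass is
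then multiplied by $m^n$, for some $m>1$, and it lies automatically in a
translate of $nQ$. Nothing is left to localize, and the lower bound becomes
independent of the upper bound. Chebyshev's inequality suffices to find $Q$.

Several ingredients are borrowed. The convolution inequality for second moments
is from \cite{FK1}. The use of a cone, and in effect the criterion
\eqref{cond:LB} below, are from \cite{CK}. Both \cite{FK2} and \cite{CK} end by
comparing an exponentially large integral with the size of its domain.
Truncating a kernel to a compact set is a familiar device in the study of
spreading speeds; see for instance Diekmann \cite{Diekmann}. Our upper bound
uses the exponential weights and Picard scheme of \cite{CK}, with one induction
in place of the weighted norms and Young inequalities.

The shorter argument loses nothing in the constants. Two elementary integrals
recover the explicit bounds of \cite{CK}.

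\begin{theorem}[Conus and Khoshnevisan {\cite[Theorem 1.3]{CK}}]\label{th:BM}
Let $\mathcal{L}f=\frac\kappa2f''$ with $\kappa>0$. If $u_0$ has compact support
and is positive on a set of positive measure, then
\[
  \frac{\Ls^2}{2\pi}\le\underline\lambda(2)\le\overline\lambda(2)
  \le\frac{\Lip^2}{2}.
\]
\end{theorem}

For linear $\sigma$, both indices are known to equal the upper bound \cite{CD}.

We end the introduction with the three standard facts on which the proofs rest.
Throughout, $\|Y\|_\nu:=\{\E(|Y|^\nu)\}^{1/\nu}$.

\medskip\noindent\emph{The kernel.}
By Tonelli's theorem, the nonincreasing function
$s\mapsto(2\pi)^{-1}\int\e^{-s\Psi(\xi)}\,\d\xi$ has integral
$2\Upsilon(2\beta)$ against $\e^{-\beta s}\,\d s$, so it is finite for all $s>0$.
By Fourier inversion, $X_s$ has an even density $p_s$, jointly continuous on
$(0,\infty)\times\R$, and
\begin{equation}\label{kernel}
  p_s(y)\le p_s(0),\qquad
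  \int_0^\infty\e^{-\beta s}p_s(0)\,\d s=2\Upsilon(2\beta).
\end{equation}
Also, $\E\e^{cX_s}=(\E\e^{cX_1})^s$ whenever $\E\e^{cX_1}<\infty$
\cite[Theorem 25.17]{Sato}.

\medskip\noindent\emph{The solution.}
Up to modification, there is a unique predictable field $u$ such that
$\sup_{t\le T}\sup_x\|u_t(x)\|_2<\infty$ for all $T$ and
\begin{equation}\label{mild}
  u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R}p_{t-s}(x-y)\,\sigma(u_s(y))\,
  W(\d s\,\d y).
\end{equation}
It is constructed by Picard iteration. Let $u^{(0)}_t:=u_0$, and let $u^{(n+1)}$
be the right side of \eqref{mild} with $u^{(n)}$ in the stochastic integral.
Then $u^{(n)}_t(x)\to u_t(x)$ in $L^2(\P)$ for every $(t,x)$. See
\cite[Theorem 13]{Dalang} and \cite[Theorem 2.1]{FK1}, with their proofs.

\medskip\noindent\emph{Moments of stochastic integrals.}
For each real $\nu\ge2$ there is a finite constant $z_\nu$ such that, for every
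predictable $Z$ for which the right side is finite,
\begin{equation}\label{BDG}
  \bigg\|\int_{(0,t)\times\R}Z_s(y)\,W(\d s\,\d y)\bigg\|_\nu^2
  \le z_\nu^2\int_0^t\d s\int_{-\infty}^\infty\d y\ \|Z_s(y)\|_\nu^2 .
\end{equation}
This is the Burkholder--Davis--Gundy inequality \cite{Burkholder} followed by
Minkowski's inequality in $L^{\nu/2}(\P)$. The stochastic integral has mean zero,
and for $\nu=2$ there is equality with $z_2=1$ (the It\^o isometry \cite{Walsh}).

\section{Proof of Theorem \ref{th:main}: upper bound}\label{sec:UB}

We look for an exponential bound that is preserved by the Picard iteration.

\begin{proposition}\label{pr:UB}
Let $\nu\ge2$ and $A,c,\beta>0$. Suppose that $u_0(x)\le A\e^{-c|x|}$ for all
$x$, that $\E\e^{cX_1}\le\e^\beta$, and that
\begin{equation}\label{cond:UB}
  q:=z_\nu\Lip\left(\int_0^\infty\d s\int_{-\infty}^\infty\d y\
  \e^{2cy-2\beta s}\,p_s(y)^2\right)^{1/2}<1.
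\end{equation}
Then $\overline\lambda(\nu)\le\beta/c$.
\end{proposition}

\begin{proof}
The function $g_t(x):=A\e^{\beta t-cx}$ satisfies
\[
  (p_t*u_0)(x)\le A\e^{-cx}\,\E\e^{cX_t}\le g_t(x),\qquad
  g_{t-s}(x-y)=\e^{cy-\beta s}g_t(x).
\]
We claim that $\|u^{(n)}_t(x)\|_\nu\le g_t(x)/(1-q)$ for all $n$, $t$ and $x$.
This is clear for $n=0$. If it holds for $n$, then \eqref{BDG} and the bound
$|\sigma(v)|\le\Lip|v|$ give
\[
  \big\|u^{(n+1)}_t(x)\big\|_\nu\le g_t(x)+q\,\frac{g_t(x)}{1-q}
  =\frac{g_t(x)}{1-q},
\]
which proves the claim. By Fatou's lemma, $u$ obeys the same bound. Since $X$ is
symmetric, the argument also applies with $-c$ in place of $c$. Hence
$\|u_t(x)\|_\nu\le A\e^{\beta t-c|x|}/(1-q)$, and
$\ell_\nu(\alpha)\le\nu(\beta-c\alpha)<0$ for all $\alpha>\beta/c$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Let $c:=\min(\rho,c_0/2)$. Then $u_0(x)\le A\e^{-c|x|}$ for some $A$, and
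$M:=\ln\E\e^{2cX_1}\in[0,\infty)$. For $\beta>M$ we have
$\E\e^{cX_1}\le\e^{M/2}\le\e^\beta$. Bounding one factor $p_s(y)$ in
\eqref{cond:UB} by $p_s(0)$, we get from \eqref{kernel} that
\[
  q^2\le z_\nu^2\Lip^2\int_0^\infty\e^{(M-2\beta)s}p_s(0)\,\d s
  \le2z_\nu^2\Lip^2\,\Upsilon(2\beta).
\]
By dominated convergence this tends to $0$ as $\beta\to\infty$. So Proposition
\ref{pr:UB} applies for large $\beta$, and $\overline\lambda(\nu)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:main}: lower bound}\label{sec:LB}

Write $K(s,y):=\Ls^2\,p_s(y)^2$ for $s>0$ and $y\in\R$.

\begin{proposition}\label{pr:LB}
Suppose that $u_0>0$ on a set of positive measure, and that $\alpha>0$ satisfies
\begin{equation}\label{cond:LB}
  \int_0^\infty\d s\int_{\alpha s}^\infty\d y\ K(s,y)>1.
\end{equation}
Then $\ell_2(\alpha)>0$.
\end{proposition}

\begin{proof}
By monotone convergence there are $0<a<b<\infty$ such that the parallelogram
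\[
  Q:=\{(s,y):\ a\le s\le b,\ \ a\le y-\alpha s\le b\}
\]
has mass $m:=\int_QK\in(1,\infty)$. Let $|Q|$ denote its area.

Define $F(t,x):=\E(|u_t(x)|^2)$ for $t>0$, and $F(t,x):=0$ for $t\le0$. This is
a locally bounded function on $\R^2$. By \eqref{mild}, the It\^o isometry and
\eqref{cond:sigma},
\[
  F(t,x)\ge|(p_t*u_0)(x)|^2+\int_0^t\d s\int_{-\infty}^\infty\d y\
  K(s,y)F(t-s,x-y)\qquad(t>0).
\]
We use each term on the right once. Since $\int(p_t*u_0)=\int u_0>0$ for all
$t>0$, the first term shows that $F$ is not zero almost everywhere. Countably
many translates of $Q$ cover the plane, so $\int_{\bm r_0+Q}F>0$ for some
$\bm r_0=(t_0,x_0)$. The second term shows that
\begin{equation}\label{conv}
  F(\bm r)\ge\int_QK(\bm w)F(\bm r-\bm w)\,\d\bm w
  \qquad\text{for all }\bm r=(t,x)\in\R^2;
\end{equation}
when $t\le0$, both sides vanish.

For $n\ge1$, let $Q_n:=\{\bm r_0+n\bm w:\bm w\in Q\}$ and $I_n:=\int_{Q_n}F$, so
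that $I_1>0$. Because $Q$ is convex, $Q_n+\bm w\subset Q_{n+1}$ for every
$\bm w\in Q$. Integrating \eqref{conv} over $Q_{n+1}$ therefore gives
\begin{equation}\label{growth}
  I_{n+1}\ge\int_Q\d\bm w\ K(\bm w)\int_{Q_n+\bm w}\d\bm r\ F(\bm r-\bm w)
  =mI_n.
\end{equation}
Thus $I_n\ge m^{n-1}I_1$, whereas $Q_n$ has area $n^2|Q|$. Consequently, some
point $(t_n,x_n)\in Q_n$ satisfies
\[
  F(t_n,x_n)\ge\frac{m^{n-1}I_1}{n^2|Q|}.
\]
By the definition of $Q_n$,
\[
  t_0+na\le t_n\le t_0+nb,\qquad x_n-\alpha t_n\ge x_0-\alpha t_0+na .
\]
So $t_n\to\infty$, and $x_n\ge\alpha t_n$ for all large $n$. It follows that
\[
  \ell_2(\alpha)\ge\limsup_{n\to\infty}\frac{\ln F(t_n,x_n)}{t_n}
  \ge\frac{\ln m}{b}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
Since $X_1$ is symmetric and has an exponential moment,
$\E(X_s^2)=s\E(X_1^2)<\infty$. By symmetry and Chebyshev's inequality,
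$\P\{0<X_s\le s\}\ge\frac14$ for all $s\ge2\E(X_1^2)$. For such $s$, the
Cauchy--Schwarz inequality gives
\[
  \int_0^sp_s(y)^2\,\d y\ge\frac{(\P\{0<X_s\le s\})^2}{s}\ge\frac1{16s}.
\]
Hence $K$ has infinite integral over the quadrant $(0,\infty)^2$. By monotone
convergence, \eqref{cond:LB} holds for some $\alpha>0$. Jensen's inequality and
Proposition \ref{pr:LB} now give $\ell_\nu(\alpha)\ge\frac\nu2\ell_2(\alpha)>0$.
Therefore $\underline\lambda(\nu)\ge\alpha>0$ for all $\nu\ge2$, and Theorem
\ref{th:main} is proved.
\end{proof}

\begin{remark}
This section used neither Section \ref{sec:UB} nor the decay of $u_0$, and it
used the exponential moment only to know that $\E(X_1^2)<\infty$.
\end{remark}

\section{Proof of Theorem \ref{th:BM}}

Here $p_s(y)=(2\pi\kappa s)^{-1/2}\e^{-y^2/(2\kappa s)}$, and the integrals in
\eqref{cond:UB} and \eqref{cond:LB} can be evaluated exactly.

\subsection{Upper bound}

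Given $\alpha>\Lip^2/2$, take $\nu:=2$, $c:=\alpha/\kappa$ and
$\beta:=\kappa c^2$. Then $\E\e^{cX_1}=\e^{\beta/2}$, and
$u_0(x)\le A\e^{-c|x|}$ for some $A$ because $u_0$ is bounded with compact
support. Since $p_s^2=(4\pi\kappa s)^{-1/2}p_{s/2}$ and
$\E\e^{2cX_{s/2}}=\e^{\beta s}$,
\[
  q^2=\Lip^2\int_0^\infty\frac{\e^{-\beta s}}{\sqrt{4\pi\kappa s}}\,\d s
  =\frac{\Lip^2}{2\sqrt{\kappa\beta}}=\frac{\Lip^2}{2\alpha}<1.
\]
Proposition \ref{pr:UB} gives $\overline\lambda(2)\le\beta/c=\alpha$. Now let
$\alpha\downarrow\Lip^2/2$.

\subsection{Lower bound}

The substitution $y=vs$ gives
\[
  \int_0^\infty\d s\int_{\alpha s}^\infty\d y\ K(s,y)
  =\frac{\Ls^2}{2\pi\kappa}\int_\alpha^\infty\d v\int_0^\infty\d s\
  \e^{-v^2s/\kappa}=\frac{\Ls^2}{2\pi\alpha}.
\]
So Proposition \ref{pr:LB} applies whenever $0<\alpha<\Ls^2/(2\pi)$, and
$\underline\lambda(2)\ge\Ls^2/(2\pi)$.\qed

\end{document}
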